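\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\NP}{\mathrm{NP}}

\begin{document}
\title{Hard unknots and their recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diagram of the unknot is hard if it cannot be untangled by Reidemeister moves without exceeding its number of crossings. We show that the recognition of hard diagrams is PSPACE-complete. We also construct diagrams which can be untangled without extra crossings, but only in exponentially many moves. The proofs follow each crossing through the moves by means of its lifts to a universal covering, which are related to the loops used in Turaev's theory of virtual strings.
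\end{abstract}
\maketitle

\centerline{\bf Contents}
\bigskip

\noindent{\bf 1. Introduction}

\noindent{\bf 2. Generalities on diagrams}

\noindent{\bf 3. Strings on punctured spheres}

\noindent{\bf 4. Formulas and walks}

\noindent{\bf 5. The diagram of a formula}

\noindent{\bf 6. From walks to moves}

\noindent{\bf 7. From moves to walks}

\noindent{\bf 8. Proof of Theorems \ref{th:A} and \ref{th:B}}

\noindent{\bf 9. Questions}

\section{Introduction}

An untangling of a diagram of the unknot is a sequence of Reidemeister moves leading from this diagram to a circle without crossings. We call an untangling \emph{economical} if none of its diagrams has more crossings than the first one. It has been known since the work of Goeritz \cite{Go} that some diagrams have no economical untangling. Such diagrams are said to be \emph{hard}. They are the standard test cases for programs which simplify knots, see \cite{BCL}, \cite{KL}.

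Two basic problems arise. The first is to tell whether a given diagram is hard. In practice this is done by an exhaustive search through the diagrams which can be reached from it \cite{BCL}. Lunel, de Mesmay, and Spreer \cite{LMS} point out that no systematic method is known which would give short proofs of hardness. The second problem is to find out how long an economical untangling may have to be. Lackenby \cite{La} proved that a diagram of the unknot with $n$ crossings has an untangling of polynomial length, but his bound on the size of the intermediate diagrams is quadratic in $n$. From below, Hass and Nowik \cite{HN} proved that a quadratic number of moves may be needed. As far as we know, this has remained the best lower bound, for economical untanglings as well as for arbitrary ones.

We solve both problems. The recognition of hard diagrams is $\PS$-complete. Therefore, unless $\NP=\PS$, neither hardness nor its absence can always be certified in polynomial time. Furthermore, there are diagrams with $n$ crossings which are not hard and whose economical untanglings all have at least $2^{cn}$ moves. This is best possible up to the value of the constant $c>0$.

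Our main tool, the lifting of a diagram to a universal covering, is related to a labelling of crossings in Turaev's paper \cite{Tu} on virtual strings. Turaev associates with each crossing of a curve on a surface the class of the loop which this crossing cuts off. The third move leaves these classes unchanged, while the first and second moves can remove only crossings whose classes are of a special form. On the sphere all the classes vanish. We puncture the sphere and record which lifts of the curve meet at each crossing, which corresponds to taking the classes in the fundamental group. For suitable diagrams, no move can reach a puncture as long as no crossing is added. The lifts then yield a complete list of the moves that can ever occur.

These moves are made to compute. A Boolean variable is represented by two parallel strands with one crossing, which slides along them. A clause is represented by three such pairs forming two alternating triangles, one above the other. Neither triangle admits the third move, and this forces one of the three pairs to stay in a prescribed order.

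Several ingredients of the paper are due to others. The study of monogons and bigons through lifts to the universal covering goes back at least to Hass and Scott \cite{HS}. The problem on Boolean formulas which we encode was studied by Gopalan, Kolaitis, Maneva, and Papadimitriou \cite{GKMP}, and our sliding crossings resemble the edges in the constraint logic of Hearn and Demaine \cite{HD}. Doubling a knotted curve to obtain a complicated unknot is an old device, cf.\ \cite{FHW}. The closest earlier result on complexity is the theorem of de Mesmay, Rieck, Sedgwick, and Tancer \cite{MRST} that it is $\NP$-hard to decide whether a diagram can be untangled in a given number of moves. There the number of moves is restricted, and here the number of crossings.

\section{Generalities on diagrams}

\subsection{Definitions}\label{sn:def}
By a \emph{diagram} we mean a generic closed curve on the oriented sphere $S^2$ with over/undercrossing information, considered up to isotopy. The number of crossings of a diagram $D$ is denoted $\crs(D)$. The components of $S^2-D$ are the \emph{faces} of $D$. Faces with one, two, and three corners are called monogons, bigons, and triangles.

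Going around a face, we arrive at each corner along one branch and leave it along the other. The face is \emph{alternating} if we always arrive along the upper branch, or always along the lower one. The Reidemeister moves which do not increase the number of crossings take place in faces. The decreasing first move applies to a monogon, the decreasing second move to a non-alternating bigon, and the third move to a non-alternating triangle. We say that these faces \emph{admit a move}.

Cutting a diagram at a point of an edge, we obtain a \emph{long diagram}. It can be inserted into an edge of any graph in $S^2$. The two faces adjacent to the cut edge then merge with the faces of the graph, and the other faces reappear unchanged. We call the latter the \emph{inner faces} of the long diagram.

\subsection{Economical sequences}
A sequence of Reidemeister moves starting at $D$ is \emph{economical} if all its diagrams have at most $\crs(D)$ crossings. A diagram of the unknot is \emph{hard} if it has no economical untangling. In the notation of \cite{BCL}, this means that $\mathrm m(D)>0$. The following two theorems will be proven in Section \ref{sec:proof}.

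\begin{theor}\label{th:A}
The problem of deciding whether a given diagram is a hard diagram of the unknot is $\PS$-complete. It remains $\PS$-hard for diagrams known in advance to represent the unknot.
\end{theor}

\begin{theor}\label{th:B}
There are a number $c>0$ and diagrams $D_1,D_2,\ldots$ of the unknot with $\crs(D_r)\to\infty$ such that each $D_r$ has an economical untangling, and every economical untangling of $D_r$ has at least $2^{c\,\crs(D_r)}$ moves.
\end{theor}

The number of diagrams with at most $n$ crossings is bounded by an exponential function of $n$, by the enumeration of planar maps \cite{Tut}. A shortest economical untangling never repeats a diagram. Hence the bound in Theorem \ref{th:B} has the right order of growth.

\subsection{Examples}\label{sn:ex}
The following two long diagrams will be used as building blocks.

1. The closure of the $3$-braid $(\sigma_1\sigma_2^{-1})^4$ is an alternating knot diagram with eight triangles and two quadrilaterals. All its faces are alternating. Cutting it at any edge, we obtain a long diagram $J$. The insertion of $J$ into an edge adds at least three corners on each side of this edge.

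2. Place four tangles in a row. The first is a horizontal twist with two crossings. The second is a vertical twist with three crossings. The third is the mirror image of the first. The fourth is the mirror image of the second, with a horizontal twist with three crossings attached on top of it. Join the right ends of each tangle to the left ends of the next one, cyclically. This gives a diagram with $13$ crossings, of the kind studied in \cite{Go}, \cite{KL}.

Eight of its faces are alternating bigons lying inside the twists. The four faces between consecutive tangles have $4,4,5,5$ corners. The face between the two twists of the last tangle has $4$ corners, and the faces below and above the row have $6$ and $8$ corners.

This diagram represents the unknot. Indeed, a full turn of the second tangle about the horizontal axis cancels the first and third tangles. The two vertical twists are then joined at the bottom and cancel each other. What remains is a circle with three curls.

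Cutting an edge which joins two of the tangles, we obtain a long diagram $H$. Its insertion adds at least four corners on each side of an edge. By Reidemeister's theorem, $H$ can be transformed into a simple arc by moves in a disk, with the endpoints kept fixed. We fix such a sequence of moves and an integer $N\geq1$ such that all its diagrams have at most $13+8N$ crossings.

\section{Strings on punctured spheres}

\subsection{Lines}\label{sn:lines}
Let $\Sigma$ be the complement in $S^2$ of a finite set of \emph{punctures}, and let $\widetilde\Sigma$ be its universal covering. Consider a diagram $D$ whose underlying curve $\omega$ lies in $\Sigma$ and is not contractible there. The lifts of $\omega$ to $\widetilde\Sigma$ are copies of $\RR$, which we call the \emph{lines} of $D$.

Following \cite[Section 3.5]{Tu}, associate with a crossing $y$ of $D$ the loop $\omega_y$ which starts at $y$ and runs along $\omega$ until the first return to $y$. The two lines passing through a lift of $y$ differ by the covering transformation determined by $\omega_y$. Thus the homotopy class of $\omega_y$ tells us which lines meet at this crossing.

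We call a third Reidemeister move \emph{internal} if its triangle contains no puncture. The next lemma is a non-commutative form of the invariance of the classes $[\omega_y]$ used in \cite[Section 6.2]{Tu}.

\begin{lemma}\label{l:persist}
Let $D'$ be obtained from $D$ by an internal move. The lines of $D$ and their crossings correspond bijectively to those of $D'$, compatibly with the covering transformations. Each crossing stays on the same lines, with the same branch on top. Two crossings on a line exchange their order if and only if they are the ends of a side of a lift of the triangle of the move.
\end{lemma}

\begin{proof}
The move is a homotopy supported in a disk in $\Sigma$. It lifts to simultaneous third moves in the disjoint lifts of this disk. For these moves all the claims are obvious.
\end{proof}

We use this correspondence to identify the lines and crossings of all the diagrams in a sequence of internal moves. Note that an internal move does not bring two punctures into one face. It also does not affect a face which has no corner among its three crossings.

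\subsection{Diagrams carried by a graph}\label{sn:carried}
Let $\Gamma\subset S^2$ be a finite connected graph whose vertices have valency $3$, $4$, or $6$. We call these vertices \emph{forks}, \emph{double points}, and \emph{triple points}, respectively. A \emph{passage} through a double or triple point is a pair of opposite edges. At each double point one of the two passages is declared to be the upper one. This allows us to speak of alternating faces of $\Gamma$, provided all their corners are at double points.

Thicken $\Gamma$ to a surface made of a disk for each vertex and a band for each edge. A diagram in this surface is \emph{carried} by $\Gamma$ if the following conditions hold.

(i) Each strand in a band is a simple arc joining the two ends of the band. Each strand in a disk is a simple arc joining two different ends of bands. At a double or triple point it follows a passage.

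(ii) There are no crossings at the forks. At a double or triple point, two strands cross once if they follow different passages and do not cross otherwise. At a double point, the strands of the upper passage go over those of the lower one.

Put one puncture in each face of $\Gamma$, outside the thickening. Then $\Sigma$ deformation retracts onto $\Gamma$, and the preimage of $\Gamma$ in $\widetilde\Sigma$ is a tree $T$. By (i), each line of a diagram $D$ carried by $\Gamma$ follows a geodesic of $T$ and does not cross itself. Each crossing $y$ of two lines has a \emph{position} $h(y)\in T$. This is the vertex in whose disk it lies, or the midpoint of the edge in whose band it lies. The point $h(y)$ belongs to the geodesics of both lines.

When internal moves are applied to $D$, we let the lines keep their geodesics and the crossings keep their positions. Thus both notions always refer to the initial diagram.

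\begin{lemma}\label{l:punct}
Let $D$ be carried by $\Gamma$, and let $D'$ be obtained from $D$ by internal moves. Let $F$ be a face of $D'$ containing exactly one puncture, and let $R$ be the face of $\Gamma$ containing this puncture. Then $F$ has at least as many corners as $R$ has corners at double points. If $R$ is an alternating triangle and $F$ is a triangle, then $F$ is alternating.
\end{lemma}

\begin{proof}
Let $q$ be the number of corners of $F$. The boundary of $F$ lifts to an infinite path which runs along lines $\ldots,\ell_0,\ell_1,\ldots$ and passes from $\ell_i$ to $\ell_{i+1}$ at a crossing $y_i$. There is a covering transformation $g$, represented by a loop around the puncture, such that $g(y_i)=y_{i+q}$ for all $i$. The boundary of $R$ is a closed path without backtracking in the same free homotopy class. It lifts to an oriented geodesic $A\subset T$, which $g$ translates by one period.

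Let $v\in A$ be a vertex lying over a double point. The geodesic $A$ enters $v$ along one passage and leaves it along the other. The four components of $T-\{v\}$ form two pairs corresponding to these passages; we call them the incoming and outgoing pairs. By (i), the geodesic of any line lies, apart from $v$, in only one of the two pairs. We call the line \emph{incoming} or \emph{outgoing} accordingly.

If $h(y_i)\neq v$, then the geodesics of $\ell_i$ and $\ell_{i+1}$ share a point other than $v$, so that these lines are of the same kind. If $h(y_i)=v$, then they are of different kinds by (ii). The points $h(y_i)$ tend to the two ends of $A$ as $i\to\pm\infty$. Hence $\ell_i$ is incoming for $i\ll0$ and outgoing for $i\gg0$. Therefore the number of indices $i$ with $h(y_i)=v$ is odd.

The corners of $R$ at double points correspond bijectively to the $g$-orbits of such vertices $v$. The crossings $y_i$ form $q$ orbits. This proves the first claim.

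Suppose that $R$ is an alternating triangle and $q=3$. Then every $h(y_i)$ is a vertex $v$ of $A$, and $y_i$ is the only corner of our path in this position. So $\ell_i$ follows the incoming passage at $v$, and $\ell_{i+1}$ follows the outgoing one. By (ii) and Lemma \ref{l:persist}, the face $F$ is alternating together with $R$.
\end{proof}

\section{Formulas and walks}

\subsection{Definitions}\label{sn:formulas}
A \emph{literal} is a Boolean variable $x$ or its negation $\bar x$. A \emph{clause} is a disjunction of three literals. Repetitions are allowed, so that a disjunction of one or two literals also counts as a clause. We exclude the clauses containing both $x$ and $\bar x$, which are always true.

A \emph{formula} $\Phi$ is a finite set of clauses. A \emph{solution} of $\Phi$ is an assignment of the values $0,1$ to the variables under which all the clauses are true. A \emph{walk} is a sequence of solutions in which each step changes one variable. We shall use the following result.

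\begin{theor}[\cite{GKMP}]\label{th:gkmp}
It is $\PS$-complete to decide, given a formula and two of its solutions, whether these solutions are joined by a walk.
\end{theor}

A \emph{task} is a triple $(\Phi,s,\Lambda)$ where $\Phi$ is a formula, $s$ is a solution of $\Phi$, and $\Lambda$ is a non-empty set of literals. Its \emph{length} is the least number of steps in a walk from $s$ to a solution under which all the literals of $\Lambda$ are true. The length is infinite if there is no such walk. Taking for $\Lambda$ the set of all literals true under a second solution, we see that it is $\PS$-hard to decide whether a task has finite length.

\subsection{Long walks}\label{sn:long}
The following formulas are a local version of a doubling construction from \cite{GKMP}. For $r\geq1$, let $\Phi_r$ have the variables $a_0,b_0$ and $a_i,b_i,u_i,v_i$ with $i=1,\ldots,r$. Its clause of level $0$ is $\bar a_0\vee\bar b_0$. Its clauses of level $i\geq1$ are
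$$
\bar a_i\vee a_{i-1},\quad \bar b_i\vee a_{i-1},\quad \bar a_i\vee\bar u_i,\quad \bar b_i\vee v_i,\quad u_i\vee\bar v_i,\quad \bar u_i\vee v_i\vee b_{i-1}.
$$
Let $s_r$ be the solution in which all the $a_i$ are equal to $1$ and all the other variables are equal to $0$.

\begin{lemma}\label{l:long}
The length of the task $(\Phi_r,s_r,\{b_r\})$ is finite and is at least $2^r$.
\end{lemma}

\begin{proof}
We first construct, by induction on $r$, a walk from $s_r$ to a solution with $b_r=1$. For $r=0$, set $a_0=0$ and then $b_0=1$. For $r\geq1$, set $a_r=0$. The clauses of level $r$ now hold whatever the values of the earlier variables. Follow the walk constructed for $r-1$, and then set $u_r=1$ and $v_r=1$. Again the clauses of level $r$ put no restriction on the earlier variables. Follow the same walk backwards, and finally set $b_r=1$.

Let $L_i$ be the least length of a walk between a solution with $a_i=1$ and a solution with $b_i=1$. Clearly $L_0\geq1$. For $i\geq1$, such a walk has $a_{i-1}=1$ at both ends and takes the pair $(u_i,v_i)$ from $(0,0)$ to $(1,1)$. The value $(0,1)$ is forbidden, so the walk passes through $(1,0)$. At that moment $b_{i-1}=1$. Hence $L_i\geq2L_{i-1}$.
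\end{proof}

\section{The diagram of a formula}\label{sec:constr}

Throughout Sections \ref{sec:constr}--\ref{sec:sound} we fix a task $(\Phi,s,\Lambda)$. We introduce $N$ new variables $z_1,\ldots,z_N$, called \emph{locks}, where $N$ is the constant of Section \ref{sn:ex}. We add the clauses $z_j\vee\lambda\vee\lambda$ for all $j$ and all $\lambda\in\Lambda$, and we put $s(z_j)=1$. The variables of $\Phi$ are called \emph{ordinary}.

\subsection{The graph $\Gamma$}\label{sn:graph}
Fix unit vectors $e_1,e_2,e_3\in\RR^2$ with $e_1+e_2+e_3=0$. For each clause, old or new, take a copy of the unit disk, and place these disks disjointly in $S^2$. The diameter orthogonal to $e_i$ is assigned to the $i$-th literal of the clause.

For each variable $x$, ordinary or not, draw an oriented arc called the \emph{track} of $x$. It runs first along all the diameters assigned to $\bar x$, and then along all the diameters assigned to $x$. We choose the directions so that the vector $e_i$ points to the right of the track in the first case and to the left in the second case. Attach a small loop to the terminal point of each track.

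Order the variables, and join the initial point of each track to that of the next track by an arc. From the initial points of the first and last tracks draw one more arc each, ending in a small loop. These last two loops are the \emph{caps}. All the curves are drawn in general position and meet the disks of the clauses only along the prescribed diameters. We obtain a connected graph. Its triple points are the centers of the disks. Its forks are the ends of the tracks and the base points of the caps. Choose the upper passages at its double points arbitrarily.

Now insert one copy of $H$ into each cap, and two copies of $J$ into every other edge, away from the disks of the clauses. The resulting graph is denoted $\Gamma$. From now on the tracks include the copies of $J$ inserted into them. By Section \ref{sn:ex}, every face of $\Gamma$ is of one of three types:

\begin{itemize}
\item[(F1)] a face with at least four corners at double points;
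\item[(F2)] an alternating triangle which is an inner face of a copy of $J$;
\item[(F3)] an alternating bigon which is an inner face of a copy of $H$.
\end{itemize}

On the track of each ordinary variable $x$ we choose a \emph{mark}. This is a passage of the track through a double point, situated after all the diameters of $\bar x$ and before all the diameters of $x$. A mark exists because of the copies of $J$.

\subsection{The arc $M$}\label{sn:arc}
Delete the caps and replace the track of each variable $x$ by two parallel strands $x^0,x^1$. At both ends of the track let them separate, without crossing, into the two branches of the fork. We obtain a single immersed arc $M$ joining the base points of the caps. It remains to specify its crossings.

The strands $x^0,x^1$ cross once, with $x^0$ on top. We call this crossing the \emph{token} of $x$. The strand $x^0$ is on the left of $x^1$ before the token and on the right after it. The token is placed on the last edge of the track if $s(x)=1$, and on the first edge if $s(x)=0$. A lock $z$ receives an additional token on the first edge of its track, again with $z^0$ on top. Thus $z^0$ is on the left between the two tokens and on the right outside them.

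At a double point of $\Gamma$, the strands of the upper passage go over those of the lower one.

In the disk of a clause, the two strands of the $i$-th literal are chords
$$
\{p \,\vert\, e_i\cdot p=\alpha_i^{\varepsilon}\},\qquad \varepsilon=0,1,
$$
where $\varepsilon$ is the superscript of the strand. The numbers $\alpha_i^\varepsilon$ are small and generic; we call them the \emph{offsets}. By our choice of directions, the difference $\delta_i=\alpha_i^0-\alpha_i^1$ has to be positive if the $i$-th literal is true under $s$ and negative otherwise. We require in addition that
\begin{equation}\label{eq:star}
\alpha_1^0+\alpha_2^0+\alpha_3^0\;>\;0\;>\;\alpha_1^1+\alpha_2^1+\alpha_3^1 .
\end{equation}
This can be achieved: one of the literals is true, so that we can arrange $\delta_1+\delta_2+\delta_3>0$ and then add a suitable constant to all the offsets.

At each crossing of a chord with superscript $0$ and a chord with superscript $1$, the former is on top. Among three chords with the same superscript, the first goes over the second, the second over the third, and the third over the first. Thus the chords with the same superscript form an alternating triangle, possibly crossed by other chords.

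\subsection{The diagram $D$}\label{sn:diagram}
Thicken $M$ to a very thin band lying flat in $S^2$. Each crossing of $M$ gives four crossings of the two sides of this band, with the same over/undercrossing information. At each end of $M$, join the two sides by a strand running once around the cap, through the copy of $H$. The resulting diagram is denoted $D=D(\Phi,s,\Lambda)$. It can be constructed from the task in polynomial time.

The diagram $D$ represents the unknot. Indeed, $H$ is trivial, and without the two copies of $H$ our knot is the boundary of a band along an arc embedded in space.

Clearly $D$ is carried by $\Gamma$. We puncture the faces of $\Gamma$ as in Section \ref{sn:carried}. Every edge of $\Gamma$ is traversed by $D$ and has an end at a double or triple point, where all its strands are joined by a transverse strand. Hence every loop in $\Gamma$ is homotopic in $\Sigma$ to a loop in $D$. It follows that no face of $D$ contains two punctures.

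\begin{lemma}\label{l:pairs}
If two lines of $D$ cross, then one of the following holds.

(a) Their geodesics meet in a single vertex of $T$, through which they follow different passages. The lines cross once.

(b) Their geodesics meet exactly in a lift of the track of a variable $x$. One of the lines runs along $x^0$ and the other along $x^1$. They cross once if $x$ is ordinary and twice if $x$ is a lock.
\end{lemma}

\begin{proof}
The intersection of two geodesics in a tree is connected. If the lines cross in the disk of a vertex, then they have no common edge at this vertex, and we obtain (a). All the other crossings of $D$ come from the tokens. At a token, each side of the band along $x^0$ crosses each side of the band along $x^1$ once, and there are no further crossings. The two lines then run together along the track and separate at both its ends. This gives (b).
\end{proof}

\section{From walks to moves}

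\subsection{Moving a token}
We first work with the arc $M$. A token can be moved through a double point of $\Gamma$ by third moves, because each transverse strand goes over both strands of the token or under both. For the disk of a clause we have the following lemma.

\begin{lemma}\label{l:pass}
Suppose that the offsets in the disk of a clause satisfy \eqref{eq:star}, and that a token on the strands of the $i$-th literal lies next to this disk. If $\delta_j>0$ for some $j\neq i$, then the token can be moved across the disk by third moves. The new offsets satisfy \eqref{eq:star}. The sign of $\delta_i$ is reversed, and the signs of the other two differences are preserved.
\end{lemma}

\begin{proof}
Assume for definiteness that $i=1$. The small offsets which satisfy \eqref{eq:star} and have given signs of $\delta_1,\delta_2,\delta_3$ form a convex open set. Along a generic path in this set, the picture changes only when three chords pass through one point. As $e_1+e_2+e_3=0$, this happens when the sum of their offsets vanishes. By \eqref{eq:star}, the superscripts of these chords are not all equal. One of them therefore lies above both others or below both others, and the change is a third Reidemeister move.

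Since $\delta_2$ or $\delta_3$ is positive, the closure of our convex set contains a point at which $\delta_1=0$, the differences $\delta_2,\delta_3$ are non-zero, the inequalities \eqref{eq:star} hold, and no three chords of different directions are concurrent. Move the offsets very close to this point. The two chords of the first literal now bound a narrow strip. The other four chords cross this strip and do not cross each other inside it.

Slide the token along the strip. When it passes a chord with superscript $0$, the lower strand of the token lies below both other strands involved. When it passes a chord with superscript $1$, the upper strand of the token lies above both. So these are four third moves. Their effect is to exchange $\alpha_1^0$ and $\alpha_1^1$, which preserves \eqref{eq:star}.
\end{proof}

\subsection{Untangling $D$}

\begin{propo}\label{p:complete}
If the task $(\Phi,s,\Lambda)$ has finite length, then $D$ has an economical untangling.
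\end{propo}

\begin{proof}
Consider a step of a walk, changing a variable $x$. Suppose that before this step $M$ is in the position described in Section \ref{sn:arc} for the current solution. We move the token of $x$ to the other end of its track. Each clause met on the way contains a true literal of a variable other than $x$. Indeed, the clause is true both before and after the step, and it contains only one of the literals $x,\bar x$. The difference $\delta_j$ of that true literal is positive. So Lemma \ref{l:pass} applies, and third moves bring $M$ to the position corresponding to the next solution.

In this way we reach a solution under which all the literals of $\Lambda$ are true. Lemma \ref{l:pass} now allows us to move the last token of each lock $z$ backwards through all the clauses $z\vee\lambda\vee\lambda$, until it meets the first token. The strand $z^0$ is on top at both tokens. Hence they cancel by a second move.

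A third move on $M$ gives eight third moves on $D$, and a decreasing second move on $M$ gives four decreasing second moves on $D$. So we reach economically a diagram with $\crs(D)-8N$ crossings. By the choice of $N$, we can now remove the copy of $H$ in one of the caps without exceeding $\crs(D)$ crossings.

This end of the band is now free. Every strand which crosses the band goes over both its sides or under both. We can therefore retract the free end along the whole of $M$ by decreasing second moves. Only the second copy of $H$ remains, and it can be removed using at most $13+8N\leq\crs(D)$ crossings.
\end{proof}

\section{From moves to walks}\label{sec:sound}

\subsection{The possible moves}
Three lines of $D$ which cross pairwise form a \emph{clause triple} if they follow three different passages through one vertex of $T$. They form a \emph{token triple} if two of them are as in Lemma \ref{l:pairs}(b), and the third crosses both of these at one vertex of their common track.

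\begin{lemma}\label{l:moves}
Let $D'$ be obtained from $D$ by a sequence of third moves. Then all these moves are internal, and each of them is performed on a clause triple or on a token triple. If $D'$ admits a decreasing move, then this move takes place in a bigon formed by two lines running along the strands $z^0,z^1$ of a lock $z$.
\end{lemma}

\begin{proof}
By induction, we may assume that the moves leading to $D'$ are internal and are of the two stated kinds. We have to examine the faces of $D'$ which admit a move.

A face without punctures lifts to $\widetilde\Sigma$. It is not a monogon, since no line crosses itself. If it is a bigon, then two lines cross twice. By Lemmas \ref{l:persist} and \ref{l:pairs}, they run along the two strands of a lock.

Suppose that the face is a triangle. Its sides lie on three distinct lines which cross pairwise. Their geodesics meet pairwise and therefore, $T$ being a tree, have a common point. Assume first that two of the lines are as in Lemma \ref{l:pairs}(a). The common point is then the vertex at which they cross. If the third line follows a third passage through this vertex, we have a clause triple. Otherwise it shares a passage with one of the first two lines. It must then cross that line at a token, and we have a token triple.

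Assume next that all three pairs are as in Lemma \ref{l:pairs}(b). Distinct lifts of tracks traversed by one line are disjoint, so all three pairs share the same lifted track. Two of the lines then run along the same strand of this track. Such lines do not cross, a contradiction.

It remains to show that a face $F$ containing a puncture admits no move. The face $F$ contains only one puncture; let $R$ be the corresponding face of $\Gamma$. If $R$ is of type (F1), then $F$ has at least four corners by Lemma \ref{l:punct}. If $R$ is of type (F2), then by the same lemma $F$ has at least four corners or is an alternating triangle. Let $R$ be of type (F3). The double points of $H$ lie on no track, so the crossings of $H$ belong to no clause triple and no token triple. Hence they took part in none of the moves, and $F$ is still an alternating bigon.
\end{proof}

\subsection{The clauses}\label{sn:clauses}
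Let $D'$ be obtained from $D$ by third moves. We now select a few lines and forget all the crossings not formed by them. This is analogous to passing to a covering of a string in \cite[Section 3.6]{Tu}.

Fix a clause and a vertex of $T$ over the center of its disk. Two lines run along each of the six chords; choose one of them in any way. Denote the chosen lines by $\ell_i^\varepsilon$, where $i=1,2,3$ and $\varepsilon=0,1$. For $j\neq i$, we say that $\ell_j^\varepsilon$ is \emph{directed by $e_i$} if it is oriented so that, in the initial diagram, $e_i\cdot p$ increases along its chord.

We call the $i$-th literal \emph{active} in $D'$ if there is a chosen line $\ell_j^\varepsilon$ with $j\neq i$ which, when directed by $e_i$, meets $\ell_i^0$ after $\ell_i^1$. In the initial diagram this means that $\delta_i>0$.

\begin{lemma}\label{l:clause}
At least one literal of the clause is active in $D'$.
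\end{lemma}

\begin{proof}
Consider a triple $\varepsilon=(\varepsilon_1,\varepsilon_2,\varepsilon_3)\in\{0,1\}^3$. For each ordering $i,j,k$ of $1,2,3$, consider the following condition:
\begin{equation}\label{eq:pos}
\text{the line $\ell_j^{\varepsilon_j}$, directed by $e_i$, meets $\ell_i^{\varepsilon_i}$ after $\ell_k^{\varepsilon_k}$.}
\end{equation}
In the initial diagram, the values of $e_i\cdot p$ at these two crossings are arbitrarily close to $\alpha_i^{\varepsilon_i}$ and $-\alpha_j^{\varepsilon_j}-\alpha_k^{\varepsilon_k}$. So each of the six conditions is initially equivalent to $\alpha_1^{\varepsilon_1}+\alpha_2^{\varepsilon_2}+\alpha_3^{\varepsilon_3}>0$. By Lemma \ref{l:persist}, a move on these three lines reverses all six conditions, and any other move preserves them. The conditions thus remain equivalent in $D'$. We call $\varepsilon$ \emph{positive} if they hold.

No move is ever performed on the lines $\ell_1^0,\ell_2^0,\ell_3^0$, since a triangle formed by them is alternating. The same is true for $\ell_1^1,\ell_2^1,\ell_3^1$. By \eqref{eq:star}, the triple $(0,0,0)$ is positive in $D'$ and the triple $(1,1,1)$ is not.

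Suppose that the $i$-th literal is not active. Then every line $\ell_j^{\varepsilon_j}$ with $j\neq i$, directed by $e_i$, meets $\ell_i^1$ after $\ell_i^0$. By \eqref{eq:pos}, a positive triple remains positive when its $i$-th entry is changed from $0$ to $1$. If no literal were active, then $(0,0,0)$, $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ would be positive one after another. This is a contradiction.
\end{proof}

\subsection{The walk}

\begin{propo}\label{p:sound}
Suppose that a sequence of $L$ third moves transforms $D$ into a diagram admitting a decreasing move. Then the task $(\Phi,s,\Lambda)$ has length at most $L$.
\end{propo}

\begin{proof}
For each ordinary variable $x$, choose once and for all one side of the band along $x^0$ and one side of the band along $x^1$. We use these choices in all the clauses. Choose also a strand of $D$ which crosses the track of $x$ at its mark. On any lift of the track, these choices give three lines, which we denote by $x^0,x^1,\mu$. Orient $x^0$ along the track, and let $\tau$ be the only crossing of $x^0$ with $x^1$.

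In each diagram of our sequence, give $x$ the value $1$ if $\tau$ comes after the crossing with $\mu$ on the line $x^0$, and the value $0$ otherwise. This does not depend on the lift of the track. In $D$ we obtain the assignment $s$. By Lemma \ref{l:moves}, a move involves at most one crossing coming from a token. Hence it changes the value of at most one variable.

We claim that an active literal of an ordinary variable $x$ is true. Let $\ell$ be a line which crosses $x^0$ and $x^1$ at a vertex corresponding to this literal, the $i$-th one of its clause. By Lemma \ref{l:persist}, the order of $x^0,x^1$ on $\ell$ and the order of $\tau,\ell$ on $x^0$ change only together, namely under a move on these three lines. The following statement holds in $D$ by construction, and therefore holds at all times:
\begin{quote}
the line $\ell$, directed by $e_i$, meets $x^0$ after $x^1$ if and only if either the literal is $x$ and $\tau$ comes after $\ell$ on $x^0$, or the literal is $\bar x$ and $\tau$ comes before $\ell$ on $x^0$.
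\end{quote}
By Lemma \ref{l:moves}, no move involves two crossings whose positions are distinct vertices of $T$. So the crossings with $\ell$ and with $\mu$ keep their order on $x^0$. By the choice of the mark, $\ell$ comes after $\mu$ if the literal is $x$, and before $\mu$ if it is $\bar x$. Thus an active literal $x$ forces $\tau$ to come after $\mu$, and an active literal $\bar x$ forces it to come before $\mu$. This proves the claim.

Lemma \ref{l:clause} now shows that all our assignments are solutions of $\Phi$. After deleting repetitions, they form a walk with at most $L$ steps starting at $s$.

By Lemma \ref{l:moves}, the last diagram has a bigon formed by two lines running along the strands of a lock $z$. Denote these lines by $z^0,z^1$, and choose them in all the clauses $z\vee\lambda\vee\lambda$ met by their common track. Let $\ell$ cross them at a vertex of such a clause. Initially $\ell$ meets $z^0$ between the two crossings of $z^0$ with $z^1$, and $\ell$, directed by the vector $e_i$ of the literal $z$, meets $z^0$ after $z^1$. A move on the lines $z^0,z^1,\ell$ reverses both these properties, and any other move preserves both.

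In the last diagram the first property fails for every $\ell$, because the arc of $z^0$ between the two crossings is a side of a face. Hence the literal $z$ is not active in any of these clauses. By Lemma \ref{l:clause} and the claim above, every $\lambda\in\Lambda$ is true at the end of the walk.
\end{proof}

\section{Proof of Theorems \ref{th:A} and \ref{th:B}}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:A}}\label{sn:pfA}
In an economical untangling of $D=D(\Phi,s,\Lambda)$, the first move which is not a third move must be a decreasing one. By Propositions \ref{p:complete} and \ref{p:sound}, the diagram $D$ therefore has an economical untangling if and only if the task has finite length. In this case, every economical untangling has at least as many moves as the length of the task.

The diagram $D$ represents the unknot and is constructed in polynomial time. The class $\PS$ is closed under complementation. Hence, by Theorem \ref{th:gkmp}, it is $\PS$-hard to decide whether a diagram of the unknot is hard.

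Conversely, a diagram with at most $n$ crossings can be stored in space polynomial in $n$, and an economical untangling can be guessed one move at a time. By Savitch's theorem \cite{Sa}, its existence can be decided in polynomial space. Whether a diagram represents the unknot is a problem in $\NP\subset\PS$, see \cite{HLP}. So the recognition of hard diagrams of the unknot lies in $\PS$. \qed

\subsection{Proof of Theorem \ref{th:B}}
Set $D_r=D(\Phi_r,s_r,\{b_r\})$, in the notation of Section \ref{sn:long}. By Lemma \ref{l:long} and Section \ref{sn:pfA}, the diagram $D_r$ has an economical untangling, and every such untangling has at least $2^r$ moves. Clearly $\crs(D_r)\geq r$. It remains to draw the graph of Section \ref{sn:graph} so that $\crs(D_r)=O(r)$.

Place the disks of the clauses of level $i$ in the square $[i,i+1]\times[0,1]$, and those of the $N$ new clauses in the square with $i=r+1$. Each variable occurs only in two consecutive squares. Order the variables according to their indices, with the locks last. The tracks, loops, and joining arcs can then be drawn periodically in $i$, apart from two pieces of bounded size at the ends. The resulting graph has $O(r)$ vertices and edges, and each of them contributes a bounded number of crossings to $D_r$. \qed

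\subsection{Remarks}
1. Both theorems hold for diagrams in the plane. Proposition \ref{p:sound} is only easier to satisfy there, since a move in the plane is also a move on the sphere. The moves used in Proposition \ref{p:complete} take place near $\Gamma$ and avoid a point of the sphere.

2. One may also call a diagram of the unknot hard when no economical sequence lowers its number of crossings. For the diagrams $D(\Phi,s,\Lambda)$ the two definitions agree. So the recognition problem is $\PS$-complete for this definition as well.

3. Our results concern the exact threshold $\crs(D)$. If $8N$ extra crossings are allowed, then one can remove a copy of $H$ at once and untangle $D(\Phi,s,\Lambda)$ in a linear number of moves. For the diagrams $D_r$, a bounded number of extra crossings thus reduces the length of the shortest untangling from exponential to linear.

\section{Questions}

1. Fix $m\geq1$. Is it $\PS$-complete to decide whether a diagram of the unknot can be untangled with at most $m$ extra crossings? Does Theorem \ref{th:B} have an analogue for such untanglings?

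2. The untanglings constructed in Proposition \ref{p:complete} first lose crossings and then regain some of them. Do our theorems remain true for untanglings in which the number of crossings never increases?

3. Suppose that a diagram with $n$ crossings has an economical untangling. How many extra crossings are needed to guarantee an untangling of length polynomial in $n$? By \cite{La}, a quadratic number is enough, and by Theorem \ref{th:B}, zero is not.

\end{document}
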